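\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\odim}{odim}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Dow}{Dow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Embedding Dimension of Sparse Convex Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The code of a family of convex sets lists the subfamilies that occur as the exact collection of sets containing some point. It is $k$-sparse if no point lies in more than $k$ sets. The nerve of such a family can always be realized in dimension $2k-1$. Is the dimension needed to realize the code also bounded in terms of $k$? This is known to be so for $k\le 2$.

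We show that it fails for every $k\geq 3$, for open sets and for closed sets. There are $3$-sparse convex codes on $n$ neurons that require dimension linear in $n$, and for fixed $k\ge3$ the worst case is $n^{\Theta(k)}$. The proof extracts orderings from the code and uses them to locate central points, which resemble those in the theory of convex sensing. In the other direction, a $k$-sparse code that contains all intersections of its maximal codewords has an open convex realization in dimension $\binom{3k}{k}$, however many neurons it has. This disproves a conjecture of Jeffs, Siegel, Staudinger and Wang on Steiner triple systems.
\end{abstract}

\tableofcontents

\section{Introduction}

A space is often observed only through a list of convex regions, each of which reports whether it contains the current point. The patterns of reports that can occur carry some information about the dimension of the space. We begin by fixing the terminology.

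\begin{definition}
The {\bf code} of a family $\U=(U_1,\dots,U_n)$ of subsets of $\R^d$ is\footnote{Intersecting all the sets with a large ball makes $\varnothing$ an actual pattern and keeps the other patterns. So including $\varnothing$ by convention does not affect any dimension below.}
\[
\code(\U)=\{\varnothing\}\cup\bigl\{\{i\in[n]: x\in U_i\}: x\in\R^d\bigr\}.
\]
The indices $i$ are {\bf neurons}, the elements of the code are {\bf codewords}, and $\U$ is a {\bf realization} of its code. A code $\C$ is {\bf open convex} if it has a realization by open convex sets, and $\odim(\C)$ is the least dimension of such a realization. {\bf Closed convex} codes and $\cdim(\C)$ are defined likewise. A code is {\bf $k$-sparse} if every codeword has at most $k$ elements.
\end{definition}

Let $D_k(n)$ be the largest value of $\odim(\C)$ over all $k$-sparse open convex codes on $n$ neurons. Let $\overline D_k(n)$ be the corresponding number for closed convex codes. Do these numbers stay bounded as $n$ grows? If not, how fast do they grow?

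\subsection{Motivation from neuroscience}

A hippocampal place cell fires when the animal is in a roughly convex region of its environment \cite{OD}. The sets of cells that fire together then form a convex code \cite{CIVY}, and its embedding dimension is the least dimension of a stimulus space that is compatible with the activity. Neural activity is typically sparse. If $D_k(n)$ were bounded in $n$, then any sparse convex code could be explained by a low-dimensional space, whatever the size of the population.

\subsection{The geometry of sparse codes}

For $\sigma\neq\varnothing$, the relation
\begin{equation}\label{eq:relation}
\bigcap_{i\in\sigma}U_i\subseteq\bigcup_{j\in\tau}U_j
\end{equation}
holds exactly when no codeword contains $\sigma$ and avoids $\tau$. Hence it holds either in all realizations of a code or in none. The case $\tau=\varnothing$ says whether an intersection is empty. These special relations make up the {\it nerve}, the simplicial complex of subfamilies with a common point.

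By a theorem of Wegner and Perel'man, every simplicial complex whose faces have at most $k$ vertices is the nerve of convex sets in $\R^{2k-1}$ (see \cite{Tancer}). For codes there is an immediate, but much weaker, bound.

\begin{lemma}\label{lem:trivial}
$D_k(n)\le n^k$ and $\overline D_k(n)\le n^k$.
\end{lemma}
\begin{proof}
There are at most $n^k$ non-empty codewords. Choose a point for each, and intersect all the sets with the affine span of these points. No codeword is lost and none is created.
\end{proof}

Jeffs, Omar, Suaysom, Wachtel and Youngs \cite{JOSWY} proved that $D_2(n)\le3$. For larger $k$, most is known about codes that are closed under intersections. Jeffs \cite{Jeffs} showed that such a $k$-sparse code has $\cdim\le 2k-1$, while its $\odim$ can be as large as $\binom{k}{\lfloor k/2\rfloor}$. This lower bound does not grow with $n$. More generally, a code is {\bf max intersection-complete} if it contains every intersection of maximal codewords. Cruz, Giusti, Itskov and Kronholm \cite{CGIK} realized every such code with $m$ maximal codewords in dimension $\max\{2,m-1\}$. For sparse codes this upper bound can be of order $n^k$.

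\begin{example}\label{ex:steiner}
A Steiner triple system on $[n]$ is a family of triples that contains each pair exactly once. Its {\bf Steiner code} consists of the triples, the singletons and $\varnothing$. This code is $3$-sparse and closed under intersections. Jeffs, Siegel, Staudinger and Wang \cite{JSSW} proved that the code of the Fano plane has $\cdim=3$ and $4\le\odim\le 6$. They conjectured that the open embedding dimension of Steiner codes tends to infinity with $n$.
\end{example}

Their conjecture would imply that $D_3(n)$ is unbounded. To our knowledge, it was not known for any $k\ge3$ whether $D_k(n)$ or $\overline D_k(n)$ is bounded.

\subsection{Dimension bounds from order data}

We prove that $D_k(n)$ and $\overline D_k(n)$ are unbounded for every $k\geq3$, and that the conjecture in Example \ref{ex:steiner} is nevertheless false.

The lower bounds have a parallel in the work of Wu and Itskov \cite{WI} on convex sensing. They use only the {\it order} in which the sublevel sets of quasi-convex functions reach the sample points. At a {\it central point}, the sublevel sets surround the point and their nerve is a sphere. The homology of the resulting Dowker complex bounds the dimension from below.

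This does not apply directly to a sparse code. A long nested family of sublevel sets is not sparse, and the nerve of a $3$-sparse code has no homology above degree two. However, a sparse code can still record an order, by covering a set with a chain of overlapping sets. From the chain we recover sublevel sets that are not themselves neurons, and from these a central point. The sign of an affine function at that point is the sign of a determinant. In this way a large Dowker complex reappears, in an exterior power of the original space.

\bigskip
In Section \ref{sec:central}, we show how chains of convex sets determine central points (Lemmas \ref{lem:chain} and \ref{lem:central}), and we count the sign matrices that can be observed at such points (Lemma \ref{lem:count}).

In Section \ref{sec:three}, we attach a $3$-sparse code to every sign matrix. We deduce (Theorem \ref{thm:three}) that $D_3(n)$ and $\overline D_3(n)$ are at least $\lfloor (n-1)/160\rfloor$.

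In Section \ref{sec:k}, we use central points of higher-dimensional simplices to obtain a lower bound of order $n^{\lfloor (k-4)/3\rfloor}$ (Theorem \ref{thm:k}). Thus the exponent in Lemma \ref{lem:trivial} is correct up to a constant factor for all $k\ge 3$. We do not determine the exact exponent, even for $k=3$.

In Section \ref{sec:upper}, we prove by a different method that $k$-sparse max intersection-complete codes have $\odim\le\binom{3k}{k}$ (Theorem \ref{thm:upper}), and that Steiner codes have $\odim\le35$ (Corollary \ref{cor:steiner}). Three supporting arguments are collected in the Appendix (Section \ref{sec:appendix}).

\section{Chains of convex sets and central points}\label{sec:central}

We will use the separation theorem in the following form. Let $P\subset\R^d$ be a polytope, and let $V^-,V^+$ be disjoint convex sets that are both open or both closed. Then some affine function is negative on $P\cap V^-$ and positive on $P\cap V^+$. We say that it {\it separates $V^-$ from $V^+$ on $P$}.\footnote{In the closed case, apply strict separation to the compact sets $P\cap V^\pm$. If one of these is empty, take a constant. Passing from a realization to its separating hyperplanes is also the basis of the hardness result in \cite{KLR}.}

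\begin{definition}
A {\bf chain} is a sequence $U_0,\dots,U_m$ of convex sets, all open or all closed, such that $U_j\cap U_l=\varnothing$ whenever $|j-l|\ge2$. The chain {\bf traverses} a convex set $\Sigma$ if it covers $\Sigma$ and both $U_0$ and $U_m$ meet $\Sigma$.
\end{definition}

A chain forces the order in which a segment meets its members. This is the {\it order-forcing} principle of Jeffs, Lienkaemper and Youngs \cite{JLY}. We use it to place the initial part of a chain inside a sublevel set.

\begin{lemma}\label{lem:chain}
Suppose that a chain $U_0,\dots,U_m$ traverses $\Sigma$, and let $0<l<m$. Let $g$ be an affine function that is negative on $\Sigma\cap U_{l-1}$ and positive on $\Sigma\cap U_{l+1}$. Then $g<0$ on $\Sigma\cap U_j$ for all $j<l$, and $g>0$ on $\Sigma\cap U_j$ for all $j>l$. In particular, every zero of $g$ in $\Sigma$ lies in $U_l$.
\end{lemma}
\begin{proof}
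A segment in $\Sigma$ from $U_j$ to $U_{j'}$ meets $U_h$ for every $j<h<j'$. Otherwise it would be disconnected by the disjoint sets $\bigcup_{p<h}U_p$ and $\bigcup_{p>h}U_p$, which are both open or both closed. In particular, $\Sigma$ meets every member of the chain.

Let $x\in\Sigma\cap U_j$ with $j<l$, and choose $x'\in\Sigma\cap U_{l+1}$. The segment $[x,x']$ contains a point $w\in U_{l-1}$. The negative number $g(w)$ is a convex combination of $g(x)$ and $g(x')>0$, so $g(x)<0$. The case $j>l$ is symmetric.
\end{proof}

The next lemma finds the point at which $r$ such sublevel sets meet inside an $r$-simplex.

\begin{lemma}[Central point lemma]\label{lem:central}
Let $v_0,\dots,v_r\in\R^d$, and let $g_1,\dots,g_r$ be affine functions such that
\begin{itemize}
\item[(i)] $g_a(v_b)<0$ whenever $b\neq a$;
\item[(ii)] at every point of $\conv(v_1,\dots,v_r)$, some $g_a$ is positive.
\end{itemize}
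Then there is a point $z\in\conv(v_0,\dots,v_r)$ with $g_1(z)=\dots=g_r(z)=0$ such that, for every affine function $g_0$,
\begin{equation}\label{eq:det}
\sign g_0(z)=\sign\det\bigl[g_a(v_b)\bigr]_{a,b=0}^{r}.
\end{equation}
\end{lemma}

We prove this in Section \ref{app:central}. Taking $g_0=1$ shows that $g_1,\dots,g_r$ are affine coordinates on the affine span of the $v_b$. In that span, the $r+1$ sublevel sets $\{g_1<0\},\dots,\{g_r<0\}$ and $\{-\sum_{a\ge1} g_a<0\}$ cover everything except $z$, and their nerve is an $(r-1)$-sphere. This is the configuration found at a central point in \cite{WI}.

The point $z$ depends on both the simplex and the functions. The use of \eqref{eq:det} is that its right-hand side is the sign of a polynomial in the two sets of data.

\begin{definition}
An {\bf $(r,d)$-representation} of a matrix $A$ with entries $\pm1$ consists of points $v_{i,0},\dots,v_{i,r}\in\R^d$ for each row $i$, and affine functions $g_{t,0},\dots,g_{t,r}$ on $\R^d$ for each column $t$, such that
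\[
A_{it}=\sign\det\bigl[g_{t,a}(v_{i,b})\bigr]_{a,b=0}^r\qquad\text{for all }i,t.
\]
\end{definition}

\begin{lemma}\label{lem:count}
For all $r,N\ge1$ there is an $N\times N$ sign matrix that has no $(r,d)$-representation with $d<\lfloor N/(10(r+1)^2)\rfloor$.
\end{lemma}

This is proved in Section \ref{app:count}, by the counting method that Alon, Frankl and R\"odl \cite{AFR} used for sign rank.

\section{Three-sparse codes of large embedding dimension}\label{sec:three}

\begin{theorem}\label{thm:three}
For every $n$, both $D_3(n)$ and $\overline D_3(n)$ are at least $\lfloor (n-1)/160\rfloor$.
\end{theorem}

\subsection{The code of a sign matrix}

\begin{definition}
Let $A$ be an $N\times M$ sign matrix with columns $A_1,\dots,A_M\in\R^N$, and let $e_1,\dots,e_N$ be the standard basis of $\R^N$. In the space of pairs $(x,y)\in\R^N\times\R$, define {\bf tubes}, {\bf walls} and {\bf gates} by
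\begin{align*}
R_i&=\bigl\{\|x-e_i\|_1<\tfrac12,\ \ -\tfrac12<y<2M+\tfrac12\bigr\}, && i\in[N],\\
W_t&=\bigl\{|y-2t|<\tfrac23\bigr\}, && t=0,\dots,M,\\
S_t^{\pm}&=\bigl\{|y-(2t-1)|<\tfrac23,\ \ \pm\langle A_t,x\rangle>\tfrac13\bigr\}, && t\in[M].
\end{align*}
Let $\C(A)$ be the code of these $N+3M+1$ open convex sets, and let $\overline\C(A)$ be the code of their closures.
\end{definition}

The tubes have pairwise disjoint closures, and so do the walls, and so do the gates. Hence both codes are $3$-sparse. On the closure of $R_i$ we have $A_{it}\langle A_t,x\rangle\ge\frac12$. It follows, for the open sets and for their closures, that
\begin{equation}\label{eq:chain}
W_0,\ S_1^{A_{i1}},\ W_1,\ S_2^{A_{i2}},\ \dots,\ S_M^{A_{iM}},\ W_M\quad\text{is a chain that traverses }R_i .
\end{equation}

\subsection{Proof of Theorem \ref{thm:three}}

The theorem rests on the following lemma.

\begin{lemma}\label{lem:three}
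If $\C(A)$ or $\overline\C(A)$ has an open convex or a closed convex realization in $\R^d$, then $A$ has a $(1,d)$-representation.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We may assume $n\ge5$. Put $N=\lfloor(n-1)/4\rfloor$, and let $A$ be the matrix given by Lemma \ref{lem:count} with $r=1$. The codes $\C(A)$ and $\overline\C(A)$ have $4N+1\le n$ neurons, and we add neurons that never fire to reach $n$. By Lemma \ref{lem:three}, both $\odim\C(A)$ and $\cdim\overline\C(A)$ are at least $\lfloor N/40\rfloor=\lfloor(n-1)/160\rfloor$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:three}]
We use the same letters for the sets of the given realization. Statement \eqref{eq:chain}, and the disjointness of $S_t^-$ and $S_t^+$, are expressed by relations of the form \eqref{eq:relation} and their negations. So they hold in this realization too.

Choose $v_{i,0}\in R_i\cap W_0$ and $v_{i,1}\in R_i\cap W_M$, and let $P$ be the convex hull of all these points. For each $t$, let $g_{t,1}$ separate $W_{t-1}$ from $W_t$ on $P$, and let $g_{t,0}$ separate $S_t^-$ from $S_t^+$ on $P$.

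Fix $i$ and $t$. The chain \eqref{eq:chain} traverses the segment $\Sigma=[v_{i,0},v_{i,1}]\subseteq R_i\cap P$. By Lemma \ref{lem:chain},
\[
g_{t,1}(v_{i,0})<0<g_{t,1}(v_{i,1}),
\]
and the zero $z$ of $g_{t,1}$ on $\Sigma$ lies in $S_t^{A_{it}}$. Hence $\sign g_{t,0}(z)=A_{it}$. Lemma \ref{lem:central} with $r=1$ identifies this sign with the sign of the required determinant.
\end{proof}

\subsection{Explicit examples from Dowker complexes}

The matrix in Theorem \ref{thm:three} comes from a counting argument. The topological bound of \cite{WI} gives explicit examples. Let $\Dow(A)$ be the Dowker complex of $A$, that is, the complex on $[N]\times\{\pm1\}$ generated by the faces $\{(i,A_{it}):i\in[N]\}$ for $t\in[M]$.

\begin{corollary}\label{cor:explicit}
Let $N\geq2$, and let the columns of $A$ be all $2^N$ sign vectors. If $\C(A)$ or $\overline\C(A)$ has an open or a closed convex realization in $\R^d$, then $\binom{d+1}{2}\ge N$.
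\end{corollary}
\begin{proof}
Take the representation given by Lemma \ref{lem:three}, and put
\[
\pi_i=(1,v_{i,0})\wedge(1,v_{i,1})\in\Lambda^2\R^{d+1}.
\]
View affine functions on $\R^d$ as linear forms on $\R^{d+1}$. Then $\omega_t=g_{t,0}\wedge g_{t,1}$ is a linear form on $\Lambda^2\R^{d+1}$, and
\begin{equation}\label{eq:plucker}
\sign\omega_t(\pi_i)=A_{it}.
\end{equation}
Therefore the $2N$ open half-spaces $\{\omega:\pm\omega(\pi_i)>0\}$ have nerve $\Dow(A)$. This is the boundary of the $N$-dimensional cross-polytope. By the nerve lemma \cite[Corollary 4G.3]{Hatcher}, their union has non-zero homology in degree $N-1$. It is an open subset of a vector space of dimension $\binom{d+1}2$, so $N-1<\binom{d+1}2$ by \cite[Proposition 3.29]{Hatcher}.
\end{proof}

For any $A$, equation \eqref{eq:plucker} shows that $\binom{d+1}2$ is at least the sign rank of $A$, the least rank of a real matrix with the same signs. An $N\times N$ Hadamard matrix has sign rank at least $\sqrt N$ \cite{Forster}. This gives explicit $3$-sparse codes on $n$ neurons that need dimension $\Omega(n^{1/4})$.

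\section{Growth of the dimension for $k$-sparse codes}\label{sec:k}

\begin{theorem}\label{thm:k}
For every $k\ge7$ there is $c_k>0$ such that, for all sufficiently large $n$,
\[
\min\{D_k(n),\overline D_k(n)\}\ \ge\ c_k\,n^{\lfloor (k-4)/3\rfloor}.
\]
\end{theorem}

Since $\max\{1,\lfloor(k-4)/3\rfloor\}\ge k/9$, Theorems \ref{thm:three} and \ref{thm:k} and Lemma \ref{lem:trivial} combine as follows.

\begin{corollary}
For every fixed $k\geq3$, both $D_k(n)$ and $\overline D_k(n)$ are $\Omega(n^{k/9})$ and at most $n^k$.
\end{corollary}

\subsection{A code with $r$ crossing chains}

The idea is to replace the segment in each tube by an $r$-simplex. Then $r$ chains with about $q$ members each determine about $q^r$ central points.

Fix integers $r,q\ge2$. Let $T\subseteq[q]^r$ be a largest level set of the function $t\mapsto t_1+\dots+t_r$, so that $|T|\ge q^{r-1}/r$. An element of $T$ is determined by its first $r-1$ coordinates. The points
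\[
c_t=(\sqrt{t_1},\dots,\sqrt{t_r}),\qquad t\in T,
\]
are distinct and lie on a sphere, so each is a vertex of their convex hull.

Let $A$ be a sign matrix whose rows and columns are indexed by $T$. We work in the space of pairs $(x,y)\in\R^T\times\R^r$, and write $e_i$, $i\in T$, for the standard basis of $\R^T$. There are three kinds of neurons.

\medskip\noindent{\it Gates.} Let $P^\pm=\conv\{(e_i,c_t):A_{it}=\pm1\}$. Since $c_t$ is a vertex,
\[
P^\pm\cap\{y=c_t\}=\conv\{e_i:A_{it}=\pm1\}\times\{c_t\},
\]
and these two sets are disjoint. By compactness there is $\varepsilon>0$ such that, for every $t$, the closed $\varepsilon$-neighborhoods of $P^+$, $P^-$ and $\{y=c_t\}$ have no common point. Let $S^\pm$ be the open $\varepsilon$-neighborhood of $P^\pm$.

\medskip\noindent{\it Slabs.} For a small $\eta>0$ and each $a\in[r]$, put
\begin{gather*}
L^a_0=\{y_a<1-\eta\},\qquad L^a_{2q}=\{y_a>\sqrt q+\eta\},\\
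L^a_{2j-1}=\{|y_a-\sqrt j|<2\eta\}\quad(1\le j\le q),\\
L^a_{2j}=\{\sqrt j+\eta<y_a<\sqrt{j+1}-\eta\}\quad(1\le j<q).
\end{gather*}
We also include the half-space $Y=\{y_1+\dots+y_r>r(\sqrt q+1)\}$.

\medskip\noindent{\it Tube neurons.} For $b\in[r-1]$ and $j\in[q]$, let $R^b_j$ be the set of pairs $(x,y)$ such that $x$ is at distance less than $\eta$ from the face $\conv\{e_i:i\in T,\ i_b=j\}$. If this face is empty, then $R^b_j=\varnothing$.

\medskip
For $i,t\in T$ we use the abbreviations
\[
R_i=\bigcap_{b=1}^{r-1}R^b_{i_b},\qquad Q_t=\bigcap_{a=1}^rL^a_{2t_a-1}.
\]
These sets are not neurons. The faces that define $R_i$ meet only in $e_i$. So as $\eta\to0$, the closure of $R_i$ shrinks to $\{x=e_i\}$, and the closure of $Q_t$ shrinks to $\{y=c_t\}$. For small enough $\eta$ the following therefore hold, both for the open sets and for their closures.
\begin{itemize}
\item[(P1)] For each $a$, the sequence $L^a_0,\dots,L^a_{2q}$ is a chain, and it covers every $R_i$.
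\item[(P2)] $Y\subseteq\bigcup_{a}L^a_{2q}$.
\item[(P3)] Each $R_i$ meets $\bigcap_aL^a_0$. For each $b\in[r]$, it also meets $Y\cap\bigcap_{a\ne b}L_0^a$.
\item[(P4)] $R_i\cap Q_t\subseteq S^{A_{it}}$, and $Q_t\cap S^+\cap S^-=\varnothing$.
\item[(P5)] For each $b$, the sets $R^b_1,\dots,R^b_q$ are pairwise disjoint.
\end{itemize}
For (P3), take $x=e_i$, and take $y$ to be $0$ or a large multiple of the $b$-th basis vector.

Let $\C_r(A)$ be the code of the open sets, and $\overline\C_r(A)$ the code of their closures. There are $r(2q+1)+1+(r-1)q+2\le4rq$ neurons.

Both codes are $(3r+1)$-sparse. Indeed, a point lies in at most two slabs of each chain. A point of the closure of $Y$ has some $y_a\ge\sqrt q+1$, and so lies in only one slab of that chain. Thus the slabs and $Y$ contribute at most $2r$ neurons to a codeword. The tube neurons contribute at most $r-1$, by (P5), and the gates at most two.

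\subsection{Proof of Theorem \ref{thm:k}}

\begin{lemma}\label{lem:k}
If $\C_r(A)$ or $\overline\C_r(A)$ has an open convex or a closed convex realization in $\R^d$, then $A$ has an $(r,d)$-representation.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:k}]
Put $r=\lfloor(k-4)/3\rfloor+1\ge2$, so that $3r+1\le k$. Put $q=\lfloor n/(4r)\rfloor$, and let $A$ be given by Lemma \ref{lem:count} with $N=|T|$. The codes $\C_r(A)$ and $\overline\C_r(A)$ are $k$-sparse and have at most $n$ neurons. By Lemma \ref{lem:k}, they need dimension at least
\[
\left\lfloor \frac{q^{r-1}}{10r(r+1)^2}\right\rfloor,
\]
which is of order $n^{r-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:k}]
Properties (P1)--(P4) depend only on the code, so they hold in the given realization. By (P3), we can choose
\[
v_{i,0}\in R_i\cap\bigcap_aL_0^a,\qquad v_{i,b}\in R_i\cap Y\cap\bigcap_{a\neq b}L^a_0\quad(b\in[r]).
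\]
Since $L^a_0\cap L^a_{2q}=\varnothing$, property (P2) forces $v_{i,b}\in L^b_{2q}$. Hence each of the $r$ chains traverses $\Sigma_i=\conv(v_{i,0},\dots,v_{i,r})\subseteq R_i$.

Let $P$ be the convex hull of all the chosen points. For $t\in T$ and $a\in[r]$, let $g_{t,a}$ separate $L^a_{2t_a-2}$ from $L^a_{2t_a}$ on $P$. Using (P4), let $g_{t,0}$ separate $Q_t\cap S^-$ from $Q_t\cap S^+$ on $P$.

Fix $i$ and $t$. By Lemma \ref{lem:chain}, $g_{t,a}$ is negative on $\Sigma_i\cap L^a_0$ and positive on $\Sigma_i\cap L^a_{2q}$. The first statement gives hypothesis (i) of Lemma \ref{lem:central}. The second gives hypothesis (ii), because $\conv(v_{i,1},\dots,v_{i,r})$ lies in $Y$ and (P2) holds.

Let $z\in\Sigma_i$ be the resulting central point. Since $g_{t,a}(z)=0$, Lemma \ref{lem:chain} places $z$ in $L^a_{2t_a-1}$ for every $a$. So $z\in R_i\cap Q_t$, and (P4) gives $z\in Q_t\cap S^{A_{it}}$. Therefore $\sign g_{t,0}(z)=A_{it}$, and \eqref{eq:det} completes the proof.
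\end{proof}

\section{A uniform bound for max intersection-complete codes}\label{sec:upper}

The lower bounds above depend on a tube being covered by several sets and by no single one. For max intersection-complete codes, the dimension does not depend on the number of neurons at all.

\begin{theorem}\label{thm:upper}
Every $k$-sparse max intersection-complete code $\C$ has $\odim(\C)\le\binom{3k}{k}$.
\end{theorem}

Together with the examples of Jeffs \cite{Jeffs}, this shows that the largest open embedding dimension in this class is $2^{\Theta(k)}$. For $k=3$ the theorem gives the bound $84$, which already disproves the conjecture in Example \ref{ex:steiner}. A small change in the proof, described in Section \ref{app:steiner}, lowers the constant.

\begin{corollary}\label{cor:steiner}
Every Steiner code has open embedding dimension at most $35$.
\end{corollary}

We use one result from the literature.

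\begin{theorem}[Cruz, Giusti, Itskov and Kronholm \cite{CGIK}]\label{thm:monotone}
Let $\C'$ be open convex, and let $\C\supseteq\C'$ have the same maximal codewords as $\C'$. Then $\C$ is open convex, and $\odim(\C)\le\odim(\C')+1$.
\end{theorem}

\subsection{Construction of the sets}

Let $\mathcal M$ be the set of maximal codewords of $\C$. If $\mathcal M=\{\tau\}$, we realize $\{\varnothing,\tau\}$ on a line and apply Theorem \ref{thm:monotone}. So we assume $|\mathcal M|\ge2$.

A {\bf face} is a subset of a codeword. A {\bf flat} is an intersection of one or more maximal codewords. Every flat belongs to $\C$, by hypothesis. Every face $\rho$ lies in a smallest flat $\langle\rho\rangle$, and a maximal codeword contains $\rho$ if and only if it contains $\langle\rho\rangle$.

As in the classical construction of neighborly polytopes, we use squares of polynomials with prescribed roots. For $\tau\in\mathcal M$, let
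\[
F_\tau(u)=u^{k-|\tau|}\prod_{j\in\tau}(u-j).
\]
This is a monic polynomial of degree $k$. Let $p_\tau$ be the vector of all monomials of degrees $1,\dots,2k$ in its $k$ non-leading coefficients. The points $p_\tau$ are distinct, and their affine span $E$ satisfies $1\le\dim E\le\binom{3k}k-1$. Let $X$ be the interior of their convex hull in $E$.

For $S\subseteq[n]$ with $1\le|S|\le k$, the product $\prod_{i\in S}F_\tau(i)^2$ is a polynomial of degree at most $2k$ in the coefficients of $F_\tau$. So it equals $\varphi_S(p_\tau)$ for an affine function $\varphi_S$ on $E$. These values are integers, and
\begin{equation}\label{eq:phi}
\varphi_S(p_\tau)=0\ \text{ if }S\cap\tau\ne\varnothing,\qquad \varphi_S(p_\tau)\ge1\ \text{ if }S\cap\tau=\varnothing.
\end{equation}
For a flat $\sigma$, put $\psi_\sigma=\sum_{i\in\sigma}\varphi_{\{i\}}$. Choose $K\ge2^k$ that bounds all the numbers $\varphi_S(p_\tau)$ and $\psi_\sigma(p_\tau)$, and set
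\[
\eta=\frac1{4K^3},\qquad\theta=\frac{\eta^k}{4Kn}.
\]

To each pair of flats $\sigma'\subsetneq\sigma$ we attach the strict affine inequality
\begin{equation}\label{eq:constraint}
\varphi_{\sigma\setminus\sigma'}(x)<\eta^{|\sigma|}\bigl(\psi_\sigma(x)+\theta\bigr),
\end{equation}
and we {\it impose} it on every neuron in $\sigma\setminus\sigma'$. If the neuron $i$ lies in some codeword, let $U_i$ be the set of $x\in X$ that satisfy all the inequalities imposed on $i$. Otherwise let $U_i=\varnothing$. The sets $U_i$ are open and convex in $E$.

\subsection{Proof of Theorem \ref{thm:upper}}

\begin{lemma}\label{lem:flat}
Every non-empty codeword of $(U_1,\dots,U_n)$ is a flat.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\C'$ be the code of the sets $U_i$. Lemma \ref{lem:flat} gives $\C'\subseteq\C$.

Let $\tau\in\mathcal M$. In any inequality imposed on a neuron of $\tau$, the left-hand side vanishes at $p_\tau$, by \eqref{eq:phi}, and the right-hand side is positive there. So all these inequalities hold at some point of $X$ near $p_\tau$. The codeword of that point contains $\tau$, and hence equals $\tau$.

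Thus $\C'$ and $\C$ have the same maximal codewords. Theorem \ref{thm:monotone} gives $\odim(\C)\le\dim E+1\le\binom{3k}k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Let $x\in X$ have codeword $\rho\ne\varnothing$. Write $x=\sum_\tau\mu(\tau)p_\tau$, where $\mu$ is a probability distribution on $\mathcal M$. For $\alpha\subseteq[n]$, put
\[
m(\alpha)=\mu\{\tau\in\mathcal M:\alpha\not\subseteq\tau\}.
\]
Then $m(\alpha\cup\beta)\le m(\alpha)+m(\beta)$. If $\alpha$ is a face, then $m(\alpha)=m(\langle\alpha\rangle)$. If it is not a face, then $m(\alpha)=1$. By \eqref{eq:phi}, every flat $\sigma$ satisfies
\begin{equation}\label{eq:psi}
m(\sigma)\le\psi_\sigma(x)\le K\,m(\sigma).
\end{equation}

We claim that if $\varnothing\neq\alpha\subseteq\rho$ and $\omega$ is a flat containing $\alpha$, then
\begin{equation}\label{eq:key}
m(\alpha)\le K^2\eta^{|\omega|}\bigl(m(\omega)+\theta\bigr).
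\end{equation}
Indeed, let $\tau\in\mathcal M$ with $\alpha\not\subseteq\tau$. Then $\omega'=\omega\cap\tau$ is a flat, the set $\omega\setminus\omega'$ meets $\alpha$, and $\varphi_{\omega\setminus\omega'}(p_\tau)\ge1$. Therefore
\[
m(\alpha)\le\sum_{\omega'}\varphi_{\omega\setminus\omega'}(x),
\]
where the sum runs over the flats $\omega'\subsetneq\omega$ for which $\omega\setminus\omega'$ meets $\alpha$. There are at most $2^k\le K$ of these. For each of them, the inequality attached to $\omega'\subsetneq\omega$ is imposed on a neuron of $\rho$, and so it holds at $x$. Summing these inequalities and using \eqref{eq:psi} gives \eqref{eq:key}.

Apply \eqref{eq:key} with $\alpha=\{i\}$ and $\omega=\langle\{i\}\rangle$, for $i\in\rho$. Since $K^2\eta\le\frac12$, we get $m(\{i\})\le\theta$. Hence
\begin{equation}\label{eq:small}
m(\rho)\le n\theta\le\tfrac14,
\end{equation}
and in particular $\rho$ is a face.

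It remains to show that $x\in U_l$ for every $l\in\langle\rho\rangle$. Consider an inequality \eqref{eq:constraint} imposed on $l$, so that $l\in S=\sigma\setminus\sigma'$. A maximal codeword that avoids $S$ does not contain $l$, and so does not contain $\rho$. Thus
\begin{equation}\label{eq:left}
\varphi_S(x)\le K\,m(\rho).
\end{equation}
We verify \eqref{eq:constraint} in three cases.

\smallskip\noindent{\it Case 1: $\rho\subseteq\sigma$.} The flat $\sigma'$ does not contain $l$, so it does not contain $\rho$. Hence $S$ meets $\rho$. The inequality is then imposed on a neuron of $\rho$, and it holds at $x$.

\smallskip\noindent{\it Case 2: $\rho\cup\sigma$ is not a face.} Here $m(\sigma)\ge1-m(\rho)\ge\frac34$. By \eqref{eq:left}, \eqref{eq:small} and \eqref{eq:psi},
\[
\varphi_S(x)\le Kn\theta=\tfrac14\eta^k<\eta^{|\sigma|}\psi_\sigma(x).
\]

\smallskip\noindent{\it Case 3: $\rho\not\subseteq\sigma$ and $\rho\cup\sigma$ is a face.} Let $\omega=\langle\rho\cup\sigma\rangle$. Then $|\omega|\ge|\sigma|+1$ and $m(\omega)\le m(\sigma)+m(\rho)$. So \eqref{eq:key} with $\alpha=\rho$ gives
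\[
m(\rho)\le K^2\eta^{|\sigma|+1}\bigl(m(\sigma)+m(\rho)+\theta\bigr).
\]
Since $K^2\eta^{|\sigma|+1}\le\frac12$, this implies $m(\rho)\le2K^2\eta^{|\sigma|+1}(m(\sigma)+\theta)$. By \eqref{eq:left} and \eqref{eq:psi},
\[
\varphi_S(x)\le2K^3\eta\cdot\eta^{|\sigma|}\bigl(m(\sigma)+\theta\bigr)\le\tfrac12\eta^{|\sigma|}\bigl(\psi_\sigma(x)+\theta\bigr).
\]

In every case \eqref{eq:constraint} holds. Therefore $\rho=\langle\rho\rangle$.
\end{proof}

\section{Appendix: proofs of the supporting statements}\label{sec:appendix}

\subsection{Proof of the central point lemma (Lemma \ref{lem:central})}\label{app:central}

\begin{proof}
The argument is a standard one from the theory of $M$-matrices \cite[Chapter 6]{BP}. Inequalities between vectors are meant entrywise. Let $\Gamma=[g_a(v_b)]_{a,b=1}^r$. By (i), its off-diagonal entries are negative. By (ii), $\Gamma y$ has a positive entry for every non-zero $y\ge0$.

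We show that $\Gamma y\ge0$ implies $y\geq0$. Write $y=y^+-y^-$, where $y^\pm\ge0$ have disjoint supports. If $y^-_a=0$, then $(\Gamma y^-)_a\le0$, by the sign of the off-diagonal entries. If $y^-_a>0$, then $y^+_a=0$, and so $(\Gamma y^-)_a\le(\Gamma y^+)_a\le0$. Thus $\Gamma y^-$ has no positive entry, and $y^-=0$.

In particular, $\Gamma$ is invertible. For every $\lambda\ge0$, the matrix $\Gamma+\lambda I$ has the same two properties as $\Gamma$, so it is invertible too. Its determinant is positive for large $\lambda$, and hence $\det\Gamma>0$.

Let $y$ be the solution of $\Gamma y=-(g_a(v_0))_{a=1}^r$. The right-hand side is positive by (i), so $y\ge0$. Put
\[
\kappa=1+\sum_{b=1}^ry_b,\qquad z=\frac1\kappa\Bigl(v_0+\sum_{b=1}^ry_bv_b\Bigr).
\]
Then $z\in\conv(v_0,\dots,v_r)$, and $g_a(z)=0$ for $a\in[r]$. In the matrix $[g_a(v_b)]_{a,b=0}^r$, add $y_b$ times column $b$ to column $0$, for each $b\in[r]$. Column $0$ becomes $(\kappa g_0(z),0,\dots,0)^{\mathsf T}$. So the determinant equals $\kappa\,g_0(z)\det\Gamma$, which proves \eqref{eq:det}.
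\end{proof}

\subsection{Proof of the counting lemma (Lemma \ref{lem:count})}\label{app:count}

We use Warren's theorem \cite[Theorem 3]{Warren}: if $m\ge\ell$, then $m$ real polynomials of degree at most $D$ in $\ell$ variables attain at most $(4eDm/\ell)^\ell$ sign vectors in $\{\pm1\}^m$.

\begin{proof}
Put $u=r+1$ and $d=\lfloor N/(10u^2)\rfloor-1$. We may assume $d\ge0$. A representation in a lower dimension gives one in dimension $d$. So it suffices to show that fewer than $2^{N^2}$ matrices have an $(r,d)$-representation.

Describe each point by $d+1$ homogeneous coordinates, and each affine function by its $d+1$ coefficients. The entries of a represented matrix are then the signs of $m=N^2$ fixed polynomials of degree $2u$ in $\ell=2Nu(d+1)$ variables.

Let $\zeta=N/(d+1)\ge10u^2$. Then $m/\ell=\zeta/(2u)\ge1$. By Warren's theorem, the number of represented matrices is at most
\[
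(4e\zeta)^{2uN^2/\zeta}.
\]
The function $\log_2(4e\zeta)/\zeta$ decreases for $\zeta\ge1$. Hence
\[
\frac{2u\log_2(4e\zeta)}{\zeta}\le\frac{\log_2(40eu^2)}{5u}<1,
\]
because $40eu^2<32^u$ for all $u\ge2$.
\end{proof}

\subsection{Proof of the bound for Steiner codes (Corollary \ref{cor:steiner})}\label{app:steiner}

\begin{proof}
A system with at most one triple has a code of dimension at most two, so assume $n\ge7$. The flats are then the triples, the singletons and $\varnothing$. In the construction of Section \ref{sec:upper}, omit the inequalities attached to the pairs $\varnothing\subsetneq\sigma$ with $|\sigma|=3$.

The omitted inequalities were needed only in the proof of \eqref{eq:key}, when $\omega$ is a triple and $\tau$ is disjoint from $\omega$. In that case take $\omega'=\{j\}$ instead, where $j\in\omega$ is chosen so that $\alpha\ne\{j\}$. Then $\omega\setminus\omega'$ still meets $\alpha$, and $\varphi_{\omega\setminus\omega'}(p_\tau)\ge1$. So \eqref{eq:key} and the rest of the proof remain valid.

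Only the functions $\varphi_S$ with $|S|\le2$ now occur. It therefore suffices to take for $p_\tau$ the monomials of degrees $1,\dots,4$ in three variables, of which there are $\binom73-1=34$. Theorem \ref{thm:monotone} adds one dimension.
\end{proof}

\end{document}
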